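\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proc}[1]{\textup{\texttt{#1}}}

\title{Approximating the Held-Karp Bound for Metric TSP\\ by Sweeping Random Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Quanrud showed that the Held-Karp bound for the shortest
path metric of a graph with $m$ edges and $n$ vertices can be
approximated within $1+\eps$, with high probability, in
$O(m\log^4 n/\eps^2)$ time. We give a short proof of their theorem. The
main step turns a tree packing into $O(\log n)$ orderings of the
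vertices such that every near-minimum cut is an interval in one of
them. A left-to-right sweep of each ordering then replaces the dynamic
search for cuts in trees. The weights are updated by a known randomized
rule, which we analyze with one potential function and Markov's
inequality. With a linear-time minimum spanning tree routine, the
expected running time improves to $O(m\log^3 n/\eps^2)$.
\end{abstract}

\section{Introduction}

An instance of \textsf{Metric-TSP} is a connected undirected graph
$G=(V,E)$ with positive edge costs $c$, and a solution is a closed walk
through all the vertices. The standard lower bound on the cost of such
a walk is the \emph{Held-Karp bound} $\HK(G,c)$ \cite{hk}, the value of
the subtour elimination LP \cite{dfj} on the shortest path metric of
$G$.

For $\emptyset\subsetneq S\subsetneq V$, the \emph{cut} $\delta(S)$ is
the set of edges with exactly one endpoint in $S$. We write
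$y(F)=\sum_{e\in F}y_e$. By a theorem of Cunningham (see \cite{mmp})
and of Goemans and Bertsimas \cite{gb}, the Held-Karp bound is also the
value of the LP for $2$-edge-connected spanning multi-subgraphs of $G$
itself:
\begin{equation}\label{eq:lp}
 \HK(G,c)=\min\bigl\{\ip{c}{y} : y\ge 0,\ y(C)\ge 2
 \text{ for every cut } C\bigr\}.
\end{equation}

Plotkin, Shmoys and Tardos \cite{pst} approximated this LP by
multiplicative weight updates (MWU). Garg and Khandekar (see
\cite{khandekar}) reduced the time for a $(1+\eps)$-approximation to
$O(m^2\log^2 m/\eps^2)$, and Chekuri and Quanrud \cite{cq17} reduced it
to $O(m\log^4 n/\eps^2)$.

\paragraph{The main result.}
We give a simpler proof of the theorem of Chekuri and Quanrud, in a
slightly stronger form.

\begin{theorem}\label{thm:main}
Given a connected graph $G$ with $n$ vertices, $m$ edges and positive
edge costs $c$, and given $\eps\in(0,1]$, a randomized algorithm finds,
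with high probability, a feasible solution to \eqref{eq:lp} of cost at
most $(1+\eps)\HK(G,c)$. It can be implemented in
$O(m\log^4 n/\eps^2)$ worst-case time, or in $O(m\log^3 n/\eps^2)$
expected time.
\end{theorem}

High probability means that the failure probability is below any
prescribed inverse polynomial in $n$. As in \cite{cq17}, arithmetic on
weights has unit cost. Drawing a uniform random number also has unit
cost.

\subsection{Design of the algorithm}

We keep the outer structure of \cite{cq17}. The algorithm maintains
increasing edge weights, and each \emph{epoch} updates them along
near-minimum cuts until a lower bound on the minimum cut has grown by a
factor $1+\eps$. Karger's tree packing \cite{k00} supplies spanning
trees that cross these cuts at most twice.

Most of the work in \cite{cq17} comes after this point. The cuts of a
tree are divided into three types. Two of the types are searched with
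link-cut trees, first at a leaf, then along a path, and then through
rounds of contraction. Each cut found is split into canonical pieces,
whose weights are tracked approximately by lazy counters.

We avoid searching the tree. Suppose that $T$ crosses a near-minimum
cut twice. Add a random set of edges to $T$, make all degrees even by
duplicating edges of $T$, and take an Euler tour. With constant
probability the tour also crosses the cut only twice. In that case one
side of the cut is an \emph{interval} in the order of first visits
(Lemma~\ref{lem:tour}). All intervals of an ordering can be handled in
one sweep (Lemma~\ref{lem:sweep}).

The weight update is randomized and touches only the edges whose
weights it multiplies by $1+\eps$, so the weights are stored exactly.
We compare them directly with an optimal LP solution
(Lemma~\ref{lem:mwu}). The dual packing of cuts that is built in
\cite{cq17} is neither needed nor produced.

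\subsection{Related work}

The closest later treatments of \eqref{eq:lp} retain the search in
trees. Chalermsook et al.\ \cite{chnssy} extend the data structures of
\cite{cq17} to $k$-edge-connected spanning subgraphs. Koh, Weinstein
and Yingchareonthawornchai \cite{kwy} give a parallel algorithm with
$\tilde O(m/\eps^4)$ work, using path decompositions, uncrossing, and
the canonical cuts of \cite{cq17}. For fixed weights, Karger's search
has been simplified and accelerated \cite{bls,gmw,mn}. The array in our
sweep is the one of Bhardwaj, Molina Lovett and Sandlund \cite{bls} in
the special case of a path, where their heavy-light decomposition and
top trees are unnecessary.

The closest precedent we know for Lemma~\ref{lem:tour} is in the static
minimum cut algorithm of Gholami and Hajiaghayi \cite{gh}. Given a
tree, they use sampling to make one chosen optimum a two-edge cut of a
sparse graph, and then examine the cactus of that graph. We need all
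near-minimum cuts, in a form that can be searched while the weights
change, and the Euler tour provides this. Parity correction of a tree
goes back to Christofides \cite{christofides}. Pritchard and Thurimella
\cite{pt} complete a random edge set along a tree to an even subgraph
in order to detect small cuts.

The MWU scheme is that of Garg and K\"onemann \cite{gk}, with
Fleischer's epochs \cite{fleischer}. Updating weights by a common
random threshold appears in Koufogiannakis and Young \cite{ky}, who
also apply Markov's inequality to a potential. The rule in the form
used here, and its use in place of lazy updates for implicit LPs, are
due to Chekuri and Quanrud \cite{cq18}; see also \cite{quanrud}. Our
potential is an exponentiated variant of the relative entropy used by
Freund and Schapire \cite{fs}.

\paragraph{Organization.}
Section~\ref{sec:mwu} states the algorithm and analyzes the weights.
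Section~\ref{sec:orders} constructs the orderings,
Section~\ref{sec:sweep} describes the sweep, and
Section~\ref{sec:together} proves Theorem~\ref{thm:main}. The tree
packing theorem is a black box here, as it is in \cite{cq17}. For
completeness, the appendix derives the version we use from Karger's cut
sampling theorem.

\section{The MWU algorithm}\label{sec:mwu}

Let $\opt=\HK(G,c)/2$. This is the least cost of a vector $y\ge0$ with
$y(C)\ge1$ for every cut $C$. Delete loops and keep only the cheapest
of any parallel edges. Scale the costs so that a minimum spanning tree
costs $1$, and delete all edges of cost greater than $1$. The deletions
do not change the metric. Now
\begin{equation}\label{eq:normal}
 m\le n^2,\qquad c_e\le1\ \text{ for all } e,\qquad \opt\ge1/n.
\end{equation}
The last inequality holds because some edge of the minimum spanning
tree costs at least $1/n$, and it is a cheapest edge of some cut.

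Assume $\eps\le1/10$, fix a large constant $d$, and put
\[
 \lambda_k=(1+\eps)^k,\qquad
 L=\left\lceil\frac{(d+3)\ln n}{\eps\ln(1+\eps)}\right\rceil
  =O(\log n/\eps^2).
\]
Thus $\lambda_L^{\eps}\ge n^{d+3}$. An \emph{interval cut} of an
ordering $v_0,\dots,v_{n-1}$ of $V$ is a cut
$\delta(\{v_i,\dots,v_j\})$ with $1\le i\le j\le n-1$. The algorithm is
as follows.

\begin{framed}
\begin{tabbing}
\quad\=\quad\=\quad\=\hspace{10.2cm}\=\kill
\proc{raise}$(C)$\\
\> $\gamma\gets\min_{e\in C}c_e$; draw $\theta$ uniformly from $(0,1]$\\
\> for each $e\in C$ with $c_e\le\gamma/\theta$:\quad
   $w_e\gets(1+\eps)w_e$\\[1.5ex]
\proc{held-karp}$(G,c,\eps)$\\
\> $w_e\gets1/c_e$ for all $e\in E$\\
\> for $k=0,\dots,L-1$ \>\>\> // epoch $k$\\
\>\> $y^k\gets w/\lambda_k$\\
\>\> compute $O(\log n)$ orderings from $w$ and $\lambda_k$
     \>\> // Lemma~\ref{lem:orders}\\
\>\> for each ordering\\
\>\>\> while it has an interval cut $C$ with $w(C)<\lambda_{k+1}$:
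     \ \proc{raise}$(C)$ \> // Lemma~\ref{lem:sweep}\\
\> return $2y^k$ for the $k$ that minimizes $\ip{c}{y^k}$
\end{tabbing}
\end{framed}

An \emph{increment} is one multiplication of one weight by $1+\eps$. A
call \proc{raise}$(C)$ increments each $e\in C$ with probability
$\gamma/c_e$. In particular it always increments a cheapest edge of
$C$.

The next lemma uses only the fact that a cut raised in epoch $k$ weighs
less than $\lambda_{k+1}$. The choice of the cut may depend on the past
in any way.

\begin{lemma}\label{lem:mwu}
\textup{(i)} The algorithm makes at most $mL$ increments.

\noindent\textup{(ii)} The following event has probability at most
$n^{-d}$: every cut has final weight at least $\lambda_L$, and yet
$\ip{c}{y^k}>(1+4\eps)\opt$ for all $k<L$.
\end{lemma}

\begin{proof}
(i) Each weight starts at $1/c_e\ge1$ and is incremented only while it
is below $\lambda_L=(1+\eps)^L$.

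(ii) Let $y^*$ attain $\opt$ and put $p_e=c_ey^*_e/\opt$, so that
$\sum_ep_e=1$. Define
\[
 W=\sum_ec_ew_e,\qquad P=\prod_e(c_ew_e)^{p_e},\qquad
 M=\frac{W}{P^{1-\eps}}.
\]
Initially $M=m$. Since $P\le W$, we always have $M\ge W^\eps$.

Consider a call \proc{raise}$(C)$ in an epoch $k$ with
$\ip{c}{y^k}>(1+4\eps)\opt$, and condition on everything before the
call. Weights only grow, so $W\ge\lambda_k\ip{c}{y^k}$. As
$\eps\le1/10$, this gives
\begin{equation}\label{eq:ratio}
 \frac{w(C)}{W}\le\frac{1+\eps}{(1+4\eps)\opt}
 \le\frac{1-\eps}{(1+\eps)\opt}.
\end{equation}
Let $F$ be the set of edges incremented by the call, and let
$X=\eps\sum_{e\in F}c_ew_e/W$. By convexity,
$(1+\eps)^{-x}\le1-\eps x/(1+\eps)\le1$ for $x\in[0,1]$. So the new
value $M'$ of $M$ satisfies
\[
 \frac{M'}{M}=(1+X)(1+\eps)^{-(1-\eps)p(F)}
 \le X+1-\eps\,\frac{1-\eps}{1+\eps}\,p(F).
\]
Each $e\in C$ lies in $F$ with probability $\gamma/c_e$, so
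\[
 \E[X]=\frac{\eps\gamma\,w(C)}{W}\qquad\text{and}\qquad
 \E[p(F)]=\frac{\gamma\,y^*(C)}{\opt}\ge\frac{\gamma}{\opt}.
\]
With \eqref{eq:ratio} these give $\E[M']\le M$.

Stop the process at the start of the first epoch with
$\ip{c}{y^k}\le(1+4\eps)\opt$, or at the end if there is none. There
are at most $mL$ calls by (i), so the stopped value of $M$ has
expectation at most $m\le n^2$. In the event described in (ii), the
process runs to the end and $w/\lambda_L$ gives every cut weight at
least $1$. Then $W\ge\lambda_L\opt\ge\lambda_L/n$ by \eqref{eq:normal},
and hence $M\ge W^\eps\ge n^{d+2}$. By Markov's inequality this has
probability at most $n^{-d}$.
\end{proof}

\section{Tree packings and orderings}\label{sec:orders}

In this section the weights $w$ are fixed and every cut has weight at
least $\lambda$. A cut is \emph{light} if its weight is at most
$1.1\lambda$. The time bounds below hold even if the assumption on
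$\lambda$ is false.

\begin{theorem}[Karger \cite{k00}; see the appendix]\label{thm:packing}
With $O(\log^2n)$ minimum spanning tree computations on subgraphs of
$G$, and $O(m\log^2n)$ further time, one can compute a list of spanning
trees of $G$ such that, with probability at least $1-n^{-d}$, every
light cut $C$ satisfies $|C\cap T|\le2$ for at least a tenth of the
trees $T$ in the list.
\end{theorem}

\paragraph{From a tree to a tour.}
Let $T$ be a spanning tree with an arbitrary root $r$. The following
routine takes $O(m)$ time.

\begin{framed}
\noindent\proc{order}$(T)$
\begin{enumerate}
\item Put each $e\in E$ into a set $R$ independently with probability
 $q_e=\frac12\min\{1,w_e/\lambda\}$. Let $Q$ be the multigraph $T+R$,
 in which an edge of $T\cap R$ appears twice.
\item Go through the vertices $v\ne r$, children before parents. If $v$
 has odd degree in $Q$, add to $Q$ a copy of the tree edge from $v$ to
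 its parent.
\item Follow an Euler tour of $Q$ from $r$, and output the vertices in
 order of first visit.
\end{enumerate}
\end{framed}

After step 2 every vertex other than $r$ has even degree, and therefore
so does $r$. Since $Q$ contains $T$, the Euler tour exists and visits
every vertex. It follows that $Q$ has an even number of edges in every
cut.

\begin{lemma}\label{lem:tour}
If $C$ is a light cut with $|C\cap T|\le2$, then $C$ is an interval cut
of \proc{order}$(T)$ with probability at least $1/13$.
\end{lemma}

\begin{proof}
Write $C=\delta(S)$ with $r\notin S$. It suffices that $Q$ has exactly
two edges in $C$, counting copies. The tour then enters $S$ once,
visits all of $S$, and leaves for good.

By the union bound,
$\Pr[R\cap C=\emptyset]\ge1-w(C)/(2\lambda)\ge0.45$. If $|C\cap T|=1$,
this event is enough, because $T$ and step 2 together contribute at
most two copies of each tree edge.

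Suppose that $C\cap T=\{f,g\}$. Let $C_f$ be the cut between the two
components of $T-f$, define $C_g$ likewise, and put $B=C_f\cap C_g$. A
cut is determined by its intersection with $T$, so $C$ is the symmetric
difference of $C_f$ and $C_g$. Hence $B$ is disjoint from $C$, and
\[
 w(B)=\tfrac12\bigl(w(C_f)+w(C_g)-w(C)\bigr)\ge0.45\lambda.
\]
Since $0\le1-2q_e\le\exp(-w_e/\lambda)$,
\[
 \Pr\bigl[\,|R\cap B|\text{ is odd}\,\bigr]
 =\frac12\Bigl(1-\prod_{e\in B}(1-2q_e)\Bigr)
 \ge\frac{1-\exp(-0.45)}{2}>0.18.
\]
By independence, with probability at least $0.45\cdot0.18>1/13$ the set
$R$ misses $C$ and meets $B$ in an odd number of edges. Then
$R\cap C_f=R\cap B$ has odd size. So $T+R$ has an even number of edges
in $C_f$. The same is true of $Q$, and $f$ is the only tree edge in
$C_f$, so step 2 does not copy $f$. By symmetry it does not copy $g$.
Thus $Q$ has exactly two edges in $C$.
\end{proof}

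\begin{lemma}\label{lem:orders}
Within the time bound of Theorem~\ref{thm:packing} one can compute
$O(\log n)$ orderings such that, with probability at least $1-2n^{-d}$,
every light cut is an interval cut of one of them.
\end{lemma}

\begin{proof}
Compute the list of Theorem~\ref{thm:packing} and suppose that it has
the stated property. For each tree $T$, at most $n^2$ cuts satisfy
$|C\cap T|\le2$. By double counting there are at most $10n^2$ light
cuts. Run \proc{order} independently $\lceil130\ln(10n^{d+2})\rceil$
times, each time on a uniformly random tree from the list. By
Lemma~\ref{lem:tour}, each run makes a given light cut an interval cut
with probability at least $1/130$. So the probability that some light
cut is missed by all runs is at most $n^{-d}$.
\end{proof}

\section{Cuts induced by an ordering}\label{sec:sweep}

We use two textbook data structures (see \cite{bcko} for background).
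\begin{itemize}
\item A \emph{segment tree} stores an array of $n$ numbers and is built
 in $O(n)$ time. In $O(\log n)$ time it adds a number to all entries in
 a range, or finds a smallest entry in a range.
\item A \emph{range tree} stores $m$ fixed points in the plane, each
 with a key, and is built in $O(m\log m)$ time. In $O(\log^2m)$ time it
 changes a key, or finds a point of smallest key in an axis-parallel
 rectangle. (It is a balanced tree on the first coordinate. Each node
 keeps its points, sorted by the second coordinate, in a segment tree.)
\end{itemize}

\begin{lemma}\label{lem:sweep}
Given an ordering and a target $\tau$, one can repeatedly apply
\proc{raise} to interval cuts of weight less than $\tau$, until none
remains, in $O(m\log n+N\log^2n)$ time, where $N$ is the number of
increments made.
\end{lemma}

\begin{proof}
Name the vertices $0,\dots,n-1$ in order, and let
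$C_{ij}=\delta(\{i,\dots,j\})$. An edge $e=ab$ with $a<b$ lies in
$C_{ij}$ exactly when
\begin{equation}\label{eq:cross}
 i\le a\le j<b\qquad\text{or}\qquad a<i\le b\le j.
\end{equation}
For $j=1,\dots,n-1$ in turn, do the following: while some $i\in[1,j]$
has $w(C_{ij})<\tau$, call \proc{raise}$(C_{ij})$. Weights never
decrease, so at the end every interval cut has weight at least $\tau$.

\emph{Finding a cut.} For fixed $e=ab$ and $j$, the indices $i\ge1$
that satisfy \eqref{eq:cross} form a range $I_e$. It is empty if $j<a$,
it is $[1,a]$ if $a\le j<b$, and it is $[a+1,b]$ if $b\le j$. Keep the
array $A[i]=\sum_{e:\,i\in I_e}w_e$ in a segment tree. Then
$A[i]=w(C_{ij})$ for $1\le i\le j$, so one range minimum query tests
the loop condition and finds $i$. There are at most $n+N$ such queries.

For $j=0$ all the ranges are empty. When $j$ advances, $I_e$ changes
only for the edges incident to the new vertex $j$, and each change
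takes two range additions. An increment of $w_e$ takes one range
addition on $I_e$. The total time is $O((m+N)\log n)$.

\emph{Raising a cut.} Store each edge $e=ab$ in a range tree as the
point $(a,b)$ with key $c_e$. By \eqref{eq:cross}, $C_{ij}$ consists of
the points in two rectangles. We list its edges in order of cost by
repeatedly finding a smallest key in these rectangles and setting that
key to $\infty$. The first edge gives $\gamma$. We stop when the
smallest key exceeds $\gamma/\theta$, and then restore the keys. The
edges listed are exactly those to be incremented, and there is at least
one. So this takes $O(\log^2n)$ time per increment.
\end{proof}

\section{Putting it together: Proof of Theorem~\ref{thm:main}}
\label{sec:together}

It suffices to obtain the factor $1+4\eps$ for $\eps\le1/10$. We may
also assume $\eps\ge n^{-\alpha}$ for an absolute constant $\alpha$.
Indeed, \eqref{eq:lp} has a flow formulation of polynomial size with a
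$\{0,\pm1\}$ constraint matrix. Tardos's algorithm \cite{tardos} solves
it exactly in $n^{O(1)}$ arithmetic operations, which is $O(1/\eps^2)$
for smaller $\eps$.

\paragraph{Correctness and probability of failure.}
We claim that after $k$ epochs every cut has weight at least
$\lambda_k$. For $k=0$ this holds because $G$ is connected and all
weights are at least $1$. Suppose that it holds at the start of epoch
$k$, and condition on the history so far. Every cut of weight less than
$\lambda_{k+1}\le1.1\lambda_k$ is light. By Lemma~\ref{lem:orders},
except with probability $2n^{-d}$, each such cut is an interval cut of
one of the epoch's orderings. The sweep of that ordering brings it to
weight at least $\lambda_{k+1}$. Weights never decrease, so the claim
follows for $k+1$.

Thus, except with probability $2Ln^{-d}$, every vector $2y^k$ is
feasible for \eqref{eq:lp} and every cut has final weight at least
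$\lambda_L$. By Lemma~\ref{lem:mwu}(ii), except with a further
probability $n^{-d}$, the vector returned costs at most
$2(1+4\eps)\opt=(1+4\eps)\HK(G,c)$. Since $L=O(n^{2\alpha}\log n)$, a
large enough constant $d$ makes $(2L+1)n^{-d}$ smaller than any
prescribed inverse polynomial.

\paragraph{Running time.}
Apart from increments, an epoch takes $O(\log^2n)$ minimum spanning
tree computations and $O(m\log^2n)$ further time, by
Lemmas~\ref{lem:orders} and~\ref{lem:sweep}. By
Lemma~\ref{lem:mwu}(i), all increments together take $O(mL\log^2n)$
time. The total is $O(m\log^3n/\eps^2)$ time plus $O(\log^3n/\eps^2)$
minimum spanning tree computations. Each of these takes $O(m\log n)$
time with Kruskal's algorithm, or $O(m)$ expected time with the
algorithm of Karger, Klein and Tarjan \cite{kkt}. This gives both
bounds in Theorem~\ref{thm:main}. \qed

\appendix
\section{Computing the tree packing}

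Karger \cite{k00} states his construction for a minimum cut. We repeat
the standard argument, sampling followed by the greedy packing of
\cite{pst}, with constants that give Theorem~\ref{thm:packing}.

\begin{theorem}[Cut sampling \cite{k99}]\label{thm:sampling}
For all constants $\zeta\in(0,1)$ and $d>0$ there is a constant $K$
with the following property. Keep the edges of an $n$-vertex multigraph
independently, each with its own probability, and suppose that every
cut keeps at least $K\ln n$ edges in expectation. Then, with
probability at least $1-n^{-d}$, the number of edges kept in every cut
is between $1-\zeta$ and $1+\zeta$ times its expectation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Take $\zeta=0.05$ and $s=\lceil K\ln n\rceil$. Form a multigraph $H$ by
keeping each of $s$ copies of each edge $e$ with probability
$\min\{1,w_e/\lambda\}$. The expected size of a cut $C$ in $H$ is
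between $s$ and $s\,w(C)/\lambda$. By Theorem~\ref{thm:sampling}, with
probability at least $1-n^{-d}$, every cut has at least $\kappa=0.95s$
edges in $H$ and every light cut has at most $1.155s$. Assume this in
the analysis. (If $H$ is disconnected, output any spanning tree of
$G$.)

Give each edge of $H$ length $1$. Repeat
$t=\lceil100\kappa\ln(ms)\rceil=O(\log^2n)$ times: append a minimum
spanning tree of $H$ to the list, and multiply the lengths of its edges
by $1.1$. Using parallel copies in cyclic order keeps a shortest copy
of each edge at hand. So each round takes $O(m)$ time and one minimum
spanning tree computation on a subgraph of $G$.

Let $\Phi$ be the total length of $H$. For $x\ge0$, suppose that the
edges of length at most $x$ form $z$ components on $V$. A minimum
spanning tree has exactly $z-1$ edges longer than $x$. The graph $H$
has at least $\kappa(z-1)/2$ such edges, because for $z\ge2$ at least
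$\kappa$ edges leave each component. Integrating over $x$ shows that
the tree has length at most $2\Phi/\kappa$. Each round therefore
multiplies $\Phi$ by at most $1+0.2/\kappa$, and at the end
\[
 \Phi\le ms\cdot\exp(0.2t/\kappa)\le\exp(0.21t/\kappa).
\]
Hence each edge of $H$ lies in at most $0.21t/(\kappa\ln1.1)$ trees.
For a light cut $C$, the average of $|C\cap T|$ over the list is at
most
\[
 \frac{1.155s\cdot0.21}{0.95s\cdot\ln1.1}<2.7.
\]
So at most nine tenths of the trees have $|C\cap T|\ge3$.
\end{proof}

\end{document}
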